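\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\BP{\mathsf{P}}
\def\BR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\ee{\mathrm{e}}
\def\w{\omega}
\def\ep{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\title{Risk Sharing with Many States:\\ A Proof from the Smallest Improving Shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Echenique and Pourbabaee showed that a random shock allows an efficient risk-sharing agreement to be improved by a fixed margin only with a probability that is exponentially small in the number of states. We give a short proof that needs neither supporting prices nor an isoperimetric inequality. The improving shocks form a convex set that stays away from zero, and so they fit in a smaller ball centered at the shortest of them. The argument yields the optimal exponent, allows for aggregate risk, and also covers their theorem on individual welfare.
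\end{abstract}

\section{Introduction}

Some risk-averse agents have shared their resources efficiently across $d$ states of the world. Their total resources are then hit by a shock $z$, drawn uniformly from a ball of radius $r$. They will rewrite their contract only if each of them can gain, even after giving up a fraction $\ep$ of consumption. The main theorem of \citet{EP}, henceforth EP, says that with one unit of resources in each state this happens with probability at most $\ee^{-\ep^2d/8r^2}$, whatever the agents' convex preferences. \textit{We show that this theorem follows from the law of cosines and the fact that the volume of a ball is proportional to the $d$-th power of its radius.}

Figure~\ref{fig:ball} shows the whole argument. Let $C$ be the set of shocks after which the contract is rewritten. It is convex because preferences are. A shock in $C$ must add more than $\delta=\ep/(1-\ep)$ in some state, for otherwise the new contract, net of the fraction $\ep$, would have been feasible from the start. So the point $a$ of the closure of $C$ that is nearest to zero has length at least $\delta$. For $z\in C$, the triangle with vertices $\bm 0,a,z$ has a right or obtuse angle at $a$. Hence every improving shock that can be drawn is within $\sqrt{r^2-\delta^2}$ of $a$, and the probability of drawing one is at most $(1-\delta^2/r^2)^{d/2}$.

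\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.9]
\begin{scope}
\clip (0,0) circle (2.5);
\fill[gray!30] plot[domain=-2.5:2.5,variable=\y] ({1.5+0.12*\y*\y},\y) -- (3,2.5) -- (3,-2.5) -- cycle;
\end{scope}
\draw (0,0) circle (2.5);
\draw[dashed,thick] (1.5,0) circle (2);
\draw[thick] plot[domain=-2.7:2.7,variable=\y] ({1.5+0.12*\y*\y},\y) node[right] {$C$};
\draw (0,0) -- (1.5,0) -- (2.05,0.9) -- cycle;
\fill (0,0) circle (.04) node[below] {$\bm 0$};
\fill (1.5,0) circle (.04) node[below left] {$a$};
\fill (2.05,0.9) circle (.04) node[below right=-2pt] {$z$};
\node at (-2.5,1.9) {$\BB(r)$};
\end{tikzpicture}
\caption{The improving shocks (shaded) lie in the smaller, dashed ball.}
\label{fig:ball}
\end{figure}

This bound is also stronger than the original. In EP's example, with $r=1$, $\ep=0.1$ and $d=4000$, it replaces $0.67\%$ by a number below $2\times10^{-11}$.

We number our theorems as EP do. Theorem~\ref{thm:pareto} is the main result, just described. Theorem~\ref{thm:walras}, on whether any single agent in a Walrasian equilibrium gains from absorbing the shock, comes from the same lemma. Theorem~\ref{thm:beliefs}, on the size of sets of priors, is a separate matter, and the first two do not depend on it. For it we replace the isoperimetric inequality of \citet{BW} by a one-dimensional estimate, which gives an explicit constant.

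The geometry that we use is classical. Enclosing a cap in a smaller ball is a standard way to bound its measure: see \citet[Lecture~2]{Ball} and \citet{Tkocz}. The obtuse angle at a nearest point is the textbook property of projections onto convex sets. Our contribution is to apply these ideas directly to the set of improving shocks, about which efficiency need only tell us one inequality in one state. Section~\ref{sec:compare} compares this with EP's proof, the only earlier one that we know of.

\section{The Model}

The model is that of EP.

\subsection{Notations and Conventions}

There are $d$ states. An \textit{act} is a vector $g\in\BR^d$, paying $g(s)$ in state $s$. Inequalities between vectors hold state by state, $\bm 1$ is the vector of ones, $\norm{\cdot}$ is the Euclidean norm, and $t_+=\max\{t,0\}$.

Write $\BB(a,r)$ for the open ball with center $a$ and radius $r>0$, and $\BB(r)=\BB(\bm 0,r)$. The uniform law on $\BB(r)$ is $\BP^r$. Throughout, $\BP^r_\kappa$ is any probability measure whose density with respect to $\BP^r$ is at most $\kappa$.

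\subsection{Preferences and Exchange Economies}

Each agent $i$ in a finite set $I$ has an endowment $\w_i\in\BR^d_+$ and a complete, transitive and continuous preference $\succeq_i$ on $\BR^d$. Preferences are monotone: $g\ge h$ implies $g\succeq_i h$, and $g\succ_i h$ if the inequality is strict in every state. The economy is \textit{convex} if all the sets $\{g: g\succeq_i h\}$ are convex.

Let $\w=\sum_i\w_i$. An \textit{allocation} is a profile $f=(f_i)_{i\in I}$ of acts with $\sum_i f_i=\w$. It is \textit{weakly Pareto optimal} if no allocation $g$ has $g_i\succ_i f_i$ for all $i$. It is a \textit{Walrasian equilibrium allocation} if there is $p\in\BR^d$ such that, for all $i$, we have $p\cdot f_i=p\cdot\w_i$, and $g\succ_i f_i$ implies $p\cdot g>p\cdot f_i$.

For $\ep>0$, the acts that improve on $f_i$ by the margin $\ep$, and the aggregate bundles that can give such an act to everyone, are
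\[
\mathcal U_i^{(\ep)}(f_i)=\{g:(1-\ep)g\succ_i f_i\}
\qquad\text{and}\qquad
\mathcal V^{(\ep)}(f)=\sum_{i\in I}\mathcal U_i^{(\ep)}(f_i).
\]
These sets are open, and in a convex economy they are convex.

\section{Main Results}

In the first two theorems $\tau>0$ is a lower bound on resources, and
\begin{equation}\label{eq:delta}
\delta=\frac{\ep\tau}{|1-\ep|}.
\end{equation}
The case of economic interest is $\ep<1$, but we allow every $\ep>0$. When $\ep=1$ we set $\delta=\infty$; the events below are then empty.

\subsection{Walrasian Equilibrium}

\begin{theorem}\label{thm:walras}
Let $f$ be a Walrasian equilibrium allocation with $f_i\ge\tau\bm 1$ for all $i$. For all $\ep,r>0$,
\[
\BP^r_\kappa\big((1-\ep)(f_i+z)\succ_i f_i\text{ for some }i\in I\big)
\le\kappa\Big(1-\frac{\delta^2}{r^2}\Big)_+^{d/2}\le\kappa\,\ee^{-\delta^2d/2r^2}.
\]
\end{theorem}

\subsection{Optimality and Renegotiation}

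\begin{theorem}\label{thm:pareto}
Let $f$ be a weakly Pareto optimal allocation of a convex economy with $\w\ge\tau\bm 1$. For all $\ep,r>0$,
\[
\BP^r_\kappa\big(\w+z\in\mathcal V^{(\ep)}(f)\big)
\le\kappa\Big(1-\frac{\delta^2}{r^2}\Big)_+^{d/2}\le\kappa\,\ee^{-\delta^2d/2r^2}.
\]
\end{theorem}

EP's Theorems~1 and~2 have the bound $\kappa\,\ee^{-\ep^2\tau^2d/8r^2}$, and their Theorem~2 assumes $\w=\bm 1$ and $\tau=1$. For $\ep<1$ we have $\delta>\ep\tau$, so both follow, with an exponent more than four times as large. In fact they follow for all $\ep\le3$, because then $\delta\ge\ep\tau/2$. Section~\ref{sec:sharp} shows that EP's bound is false for $\ep>3$, so nothing more can be proved.

\subsection{Prior Beliefs}

Let $u$ be the uniform probability measure on the simplex $\Delta_d$ of beliefs over states. Given an allocation $f$, the beliefs shared by a group $J\subseteq I$ are
\[
\mathcal B_J=\{\mu\in\Delta_d:\ \mu\cdot h\ge\mu\cdot f_j\text{ whenever }j\in J\text{ and }h\succeq_j f_j\}.
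\]
As in EP, allocations in the next result are nonnegative.

\begin{theorem}\label{thm:beliefs}
Let $\w=\bar\w\bm 1$ and $\ep>0$. Suppose that $f$ and $g$ are nonnegative allocations with $(1-\ep)g_i\succ_i f_i$ for all $i$. Then, for every $J\subseteq I$,
\[
\min\{u(\mathcal B_J),u(\mathcal B_{J^c})\}\le\tfrac12\,\ee^{-\ep\sqrt d/14}.
\]
\end{theorem}

This is EP's Theorem~3, with $1/14$ for their unspecified universal constant.

\section{Discussion}

\subsection{What the Proof Does Without}\label{sec:compare}

EP prove Theorem~\ref{thm:pareto} in five steps. They obtain a price $p$ from the separating hyperplane theorem. They use monotonicity to get $p\ge\bm 0$. They bound the distance between two half-spaces by comparing the $\ell_1$ and $\ell_2$ norms of $p$. They deduce from the Brunn--Minkowski inequality that one of two distant subsets of a ball is small. Finally, they identify which one it is.

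Substituting the standard cap estimate for the last two steps would shorten their proof, but would leave the first three in place. Our argument removes those as well. Nearest points are, of course, the usual route to separation theorems, and $a$ points in the direction of a separating price. The saving is that $a$ is itself the center of the small ball, and that we need to know only its length. No price has to be signed or normalized, and no second set has to be measured.

\subsection{On the Exponent and the Range of \texorpdfstring{$\ep$}{epsilon}}\label{sec:sharp}

The first bound in Theorems~\ref{thm:walras} and~\ref{thm:pareto} has the best possible exponential rate.

\begin{proposition}\label{prop:sharp}
Let $d\ge2$ and $\delta<r$. There is an economy satisfying the hypotheses of Theorems~\ref{thm:walras} and~\ref{thm:pareto} in which both events have $\BP^r$-probability at least
\[
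\frac{1-\delta/r}{2d}\Big(1-\frac{\delta^2}{r^2}\Big)^{d/2}.
\]
\end{proposition}

EP treat $\ep$ as a fraction, but state their theorems for all $\ep>0$. If $\ep>3$ then $\delta<\ep\tau/2$, so $-\frac12\log(1-\delta^2/r^2)<\ep^2\tau^2/8r^2$ for large $r$. For such $r$ and large $d$, the probability in Proposition~\ref{prop:sharp} exceeds $\ee^{-\ep^2\tau^2d/8r^2}$. Their statements must therefore be read with $\ep\le3$, which costs nothing economically.

\section{Methodology and Proofs}

\subsection{The Smallest Shock}

\begin{lemma}\label{lem:ball}
Let $C\subseteq\BR^d$ be open and convex, with $\norm z>\delta>0$ for all $z\in C$. Then
\[
\BP^r_\kappa(C)\le\kappa\,(1-\delta^2/r^2)_+^{d/2}\le\kappa\,\ee^{-\delta^2d/2r^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $C$ meets $\BB(r)$, so that $\delta<r$. Let $a$ be a point of least norm in the closure of $C$, and let $z\in C$. By convexity, $\norm{a+t(z-a)}^2$ is minimized over $t\in[0,1]$ at $t=0$, so $a\cdot(z-a)\ge0$. Hence
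\[
\norm z^2=\norm{z-a}^2+2a\cdot(z-a)+\norm a^2\ge\norm{z-a}^2+\delta^2.
\]
Thus $C\cap\BB(r)\subseteq\BB(a,\sqrt{r^2-\delta^2})$, a ball whose volume is $(1-\delta^2/r^2)^{d/2}$ times that of $\BB(r)$. Multiply by the density bound $\kappa$, and use $1-t\le\ee^{-t}$.
\end{proof}

\subsection{Proof of the Welfare Bounds}

\subsubsection*{Proof of Theorem~\ref{thm:pareto}}
The set $C=\mathcal V^{(\ep)}(f)-\w$ is open and convex. Let $z\in C$, so that $\w+z=\sum_i g_i$ with $(1-\ep)g_i\succ_i f_i$ for all $i$. If $(1-\ep)(\w+z)\le\w$, we could give $(1-\ep)g_i$ to each $i$ and the rest of $\w$ to any one agent, contradicting weak Pareto optimality. So in some state $s$,
\[
(1-\ep)z(s)>\ep\,\w(s)\ge\ep\tau.
\]
Therefore $\norm z>\delta$, and Lemma~\ref{lem:ball} applies.\qed

\subsubsection*{Proof of Theorem~\ref{thm:walras}}
Let $p$ be the equilibrium price. For every $h\ge\bm 0$ we have $f_i+\bm 1+h\succ_i f_i$, and so $p\cdot(\bm 1+h)>0$. Thus $p\cdot\bm 1>0$ and $p\ge\bm 0$, and we normalize $p\cdot\bm 1=1$. If $(1-\ep)(f_i+z)\succ_i f_i$, then $(1-\ep)\,p\cdot z>\ep\,p\cdot f_i\ge\ep\tau$. The event in question is therefore contained in the open convex set
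\[
C=\{z:(1-\ep)\,p\cdot z>\ep\tau\}.
\]
Since $p\cdot z$ is an average of the coordinates of $z$, each $z\in C$ has $(1-\ep)z(s)>\ep\tau$ in some state. Therefore $\norm z>\delta$, and Lemma~\ref{lem:ball} applies.\qed

\section{Remaining Proofs}

\subsection{Proof of Theorem~\ref{thm:beliefs}}

Here, and only here, we use the Brunn--Minkowski inequality \citep[see][]{Gardner}: for compact convex sets $A,B$ in a Euclidean space and $0<\lambda<1$,
\[
\mathsf{Vol}(\lambda A+(1-\lambda)B)\ge\mathsf{Vol}(A)^\lambda\,\mathsf{Vol}(B)^{1-\lambda}.
\]
The way we use it, turning one estimate near the median into an exponential tail, is a standard device for log-concave measures that goes back to \citet{Borell}.

By monotonicity, the hypothesis forces $\ep<1$ and $\bar\w>0$. Consider the net trade of group $J$,
\[
x_J=\frac1{\bar\w}\sum_{j\in J}\big((1-\ep)g_j-f_j\big)\in[-1,1]^d.
\]
Every $\mu\in\mathcal B_J$ has $\mu\cdot x_J\ge0$, and likewise for $J^c$. Draw $\mu$ from $u$. Since $\mu\cdot x_J+\mu\cdot x_{J^c}=-\ep$, one of the two terms has a median $m\le-\ep/2$. Say that it is $X=\mu\cdot x_J$, and put $G(t)=u(X\ge t)$. Then $u(\mathcal B_J)\le G(0)$. If $X$ is constant, $G(0)=0$. Otherwise $X$ has no atoms, and $G(m)=1/2$.

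The moments of $u$ are $\mathsf E\mu(s)=1/d$ and $\mathsf E\mu(s)\mu(s')=(1+\mathbb I_{s=s'})/(d(d+1))$, where $\mathbb I$ is the indicator. They give
\[
\operatorname{Var}X=\frac{\norm{x_J}^2-(\bm 1\cdot x_J)^2/d}{d(d+1)}\le\frac1d.
\]
Let $b=3/\sqrt d$, and let $X'$ be an independent copy of $X$. By symmetry and Chebyshev's inequality,
\[
1-G(m-b)=2\Pr(X<m-b,\ X'\ge m)\le\Pr(|X-X'|>b)\le\frac{2\operatorname{Var}X}{b^2}\le\frac29.
\]

The convex sets $K_t=\{\mu\in\Delta_d:\mu\cdot x_J\ge t\}$ satisfy $\lambda K_{m-b}+(1-\lambda)K_0\subseteq K_m$ for $\lambda=|m|/(|m|+b)$. The Brunn--Minkowski inequality, in the affine hull of $\Delta_d$, gives $G(m)\ge G(m-b)^\lambda G(0)^{1-\lambda}$. Rearranging,
\[
G(0)\le G(m)\Big(\frac{G(m)}{G(m-b)}\Big)^{|m|/b}
\le\frac12\Big(\frac9{14}\Big)^{\ep\sqrt d/6}\le\frac12\,\ee^{-\ep\sqrt d/14},
\]
where the last step uses $\log(14/9)>0.44>6/14$.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

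Take one agent, with endowment $\tau\bm 1$ and utility $g\mapsto g(1)$. The only allocation is weakly Pareto optimal, and it is Walrasian with $p=(1,0,\dots,0)$. Both events equal $\{z:(1-\ep)z(1)>\ep\tau\}$, which cuts from $\BB(r)$ a cap at distance $\delta$ from the origin.

Let $v$ be the volume of the unit ball in $\BR^{d-1}$, and $\rho=\sqrt{r^2-\delta^2}$. The cap contains an open cone of height $r-\delta$ and base radius $\rho$, with volume $(r-\delta)\rho^{d-1}v/d$. The ball $\BB(r)$ lies in a cylinder of volume $2r^dv$. The ratio of these volumes is $\frac{1-\delta/r}{2d}(\rho/r)^{d-1}$, which is at least the stated bound.\qed

\end{document}
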